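\documentclass[a4paper]{article}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A cubic bound for strongly regular graphs with smallest eigenvalue $-m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we bound the second largest eigenvalue $\sigma$ of a primitive strongly regular graph in terms of its smallest eigenvalue $-m$. We show that $\sigma\leqslant(\frac94+o(1))m^3$ unless the graph is a Latin square graph or a Steiner graph. The best previous bound has order $m^5$, and there are feasible parameters with $\sigma=2m^3-3m^2$ for every $m\geqslant2$. Furthermore, we obtain a new forbidden interval for the order of a maximal clique, and use it to lower the leading constant in the Bruck--Metsch completion theorem for nets from $\frac83$ to $1$.
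\end{abstract}

\section{Introduction}
Let $\Gamma$ be a primitive strongly regular graph with parameters $(v,k,\lambda,\mu)$ and eigenvalues $k>\sigma>-m$, where $m$ is an integer. If $\Gamma$ is neither a Latin square graph nor a Steiner graph, then the following restrictions are known.
\begin{itemize}
\item[$(i)$] Building on work of Bruck \cite{Bruck} and Bose \cite{Bose}, Neumaier \cite{Neumaier} proved that $\sigma\leqslant\frac12m(m-1)(\mu+1)-1$. He also proved the {\em $\mu$-bound} $\mu\leqslant m^3(2m-3)$.
\item[$(ii)$] Greaves, Koolen and Park \cite{GKP} found a cubic polynomial that forbids a range of orders for maximal cliques. With it they excluded an infinite family of feasible parameters with $\mu\sim m^3$ and $\sigma\sim\frac12m^5$.
\item[$(iii)$] Extending work of Metsch \cite{Metsch}, Koolen, Lv, Markowsky and Park \cite{KLMP} proved that $\lambda\leqslant\frac83m(\mu-1)-\frac23\mu+3m-\frac{10}3$. For large $m$ this excludes the family in $(ii)$, and it is the strongest general bound that we know of.
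\end{itemize}

Together with the $\mu$-bound, $(iii)$ gives $\sigma=O(m^5)$, $k=O(m^6)$ and $v=O(m^8)$. These arguments find large cliques by counting, and so they need $\lambda$ to be at least of order $m\mu$.

Our aim is to remove the dependence on $\mu$. The main result, Theorem~\ref{main}, says that
\[
\sigma\leqslant\left(\tfrac94+o(1)\right)m^3\qquad(m\to\infty).
\]
It follows that $k=O(m^4)$ and $v=O(m^6)$. The constant $\frac94$ cannot be lowered below $2$ without ruling out tight spherical $4$-designs in all large dimensions (Remark~\ref{sharp}). We have not computed how large $m$ must be, so the tables in \cite{GKP} for $m\leqslant7$ are not superseded.

Our main tool, presented in Section~\ref{sec:norton}, is the Norton algebra on the $\sigma$-eigenspace, which is nearly associative when $\sigma$ is large. In Section~\ref{sec:cliques}, we show that a strongly regular graph with $\lambda\geqslant(m+\sqrt{2m}+4)\mu+5m^2$ is the point graph of a partial geometry. This explicit bound improves $(iii)$ whenever $m\geqslant9$ and $\mu\geqslant m(m-1)$, and it improves Metsch's completion theorem for nets of large deficiency. In Section~\ref{sec:cubic}, we construct large cliques from idempotents of the Norton algebra and prove the main result.

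\section{Definitions and preliminaries}
Graphs are finite and simple, and undefined terms are as in \cite{BCN,BVM}. We write $\Gamma(x)$ for the set of neighbors of a vertex $x$. A $k$-regular graph on $v$ vertices is {\em strongly regular} with parameters $(v,k,\lambda,\mu)$ if two distinct vertices have $\lambda$ or $\mu$ common neighbors according as they are adjacent or not. It is {\em primitive} if both it and its complement are connected. Parameters are {\em feasible} if they give integral multiplicities and satisfy the Krein conditions and the absolute bound.

Throughout, $\Gamma$ is a primitive strongly regular graph with adjacency matrix $A$ and eigenvalues $k>\sigma>-m$ of multiplicities $1,f,g$, where $m\geqslant2$ is an integer. Then $\sigma>0$ and
\begin{equation}\label{params}
\lambda=\mu+\sigma-m,\qquad k=\mu+\sigma m,\qquad v\mu=(k-\sigma)(k+m).
\end{equation}
We put $n=\sigma+m$ and $s=k/m$. A clique has order at most $s+1$ (the {\em Delsarte bound}), and if equality holds then every other vertex has exactly $\mu/m$ neighbors in it \cite[Proposition 1.3.2]{BCN}. A vertex outside a maximal clique is non-adjacent to some vertex of the clique, so it has at most $\mu$ neighbors in the clique.

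A {\em partial geometry} $pg(s,t,\alpha)$ is a partial linear space with $s+1$ points on each line and $t+1$ lines on each point, in which each point off a line is collinear with exactly $\alpha$ of its points. Necessarily $\alpha\leqslant t+1$. The point graph is a {\em Latin square graph} if $\alpha=t$ (the geometry is then a {\em net}), and a {\em Steiner graph} if $\alpha=t+1$.

We will use the following two results.

\begin{theorem}{\rm (Cf.\ \cite[Theorems 3.1 and 4.5]{Neumaier})}\label{neumaier}
We have $\mu\leqslant m^3(2m-3)$. Moreover, every partial geometry $pg(s,m-1,\alpha)$ with $\alpha\leqslant m-2$ satisfies $s\leqslant(m-\alpha)^2(2\alpha-1)$.
\end{theorem}

\begin{theorem}{\rm (Cf.\ \cite{KLMP})}\label{klmp}
If $\Gamma$ is neither a Latin square graph nor a Steiner graph, then $\lambda\leqslant\frac83m(\mu-1)-\frac23\mu+3m-\frac{10}3$.
\end{theorem}

We write $|\cdot|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\|\cdot\|$ for the operator norm. Functions on $V(\Gamma)$ are multiplied pointwise, and $\circ$ is the entrywise product of matrices.

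\section{The Norton algebra}\label{sec:norton}
In this section, we recall the Norton algebra (see \cite{CGS}) and measure how far it is from being associative. Let $E_0,E_1,E_2$ be the orthogonal projections onto the eigenspaces of $k,\sigma,-m$, and put
\[
\beta=\frac{k+m}{v}=\frac{\mu}{\mu+\sigma(m-1)}\in(0,1),\qquad \nu=\frac nv,\qquad \kappa=\frac{m(m-1)}n,\qquad \eta=1-2\beta+\kappa .
\]
The matrix $G=A+mI-\beta J$ equals $nE_1$, so it is the Gram matrix of vectors $u_x\in\mathbb R^f$, $x\in V(\Gamma)$, with $\sum_xu_x=0$ and $\sum_xu_xu_x^{\top}=nI$. For $a\in\mathbb R^f$, define $h_a(x)=\ip a{u_x}$. These functions form the range of $E_1$, and $\ip{h_a}{h_b}=n\ip ab$.

The rows of $G\circ G$ sum to $n(m-\beta)$. Comparing entries, and then eigenvalues, we find that
\begin{equation}\label{schur}
G\circ G=(1-2\beta)G+\beta(1-\beta)J+m(m-1)I=n\bigl((m-\beta)E_0+\eta E_1+\kappa E_2\bigr).
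\end{equation}
In particular $\eta\geqslant0$. The trace of $G$ and the row sums in \eqref{schur} give
\begin{equation}\label{nu}
f\nu=m-\beta,\qquad \beta(1-\beta)=\nu(m-\beta-\kappa).
\end{equation}

Let $\mathcal S$ be the space of symmetric $f\times f$ matrices with the trace inner product. Write $a\odot b=\frac12(ab^\top+ba^\top)$, so that $2\ip{a\odot b}{a'\odot b'}=\ip a{a'}\ip b{b'}+\ip a{b'}\ip b{a'}$. For $X\in\mathcal S$, let $\Phi X$ be the function $x\mapsto u_x^\top Xu_x$. Then $\Phi(a\odot b)=h_ah_b$, $E_0\Phi X=\nu(\tr X)\mathbf 1$ and $\Phi\Phi^*=G\circ G$. By \eqref{schur},
\[
\Phi^*E_1\Phi=nR\quad\text{and}\quad\Phi^*E_2\Phi=n\kappa\Pi,
\]
where $\|R\|=\eta$, $\tr R^2=f\eta^2$, and $\Pi$ is an orthogonal projection of rank $g$. Hence, for $X,Y\in\mathcal S$,
\begin{align}
\tfrac1n\ip{\Phi X}{\Phi Y}&=\nu\tr X\tr Y+\ip{RX}Y+\kappa\ip{\Pi X}Y,\label{split}\\
|E_2\Phi X|^2&\leqslant m(m-1)|X|^2.\label{bessel}
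\end{align}
Projection inequalities of the type \eqref{bessel} were used by Balla \cite{Balla} for equiangular lines.

The {\em Norton product} on $\mathbb R^f$ is $a*b=\frac1n\sum_xh_a(x)h_b(x)u_x$. It satisfies $h_{a*b}=E_1(h_ah_b)$, and so $\ip{a*b}{a'*b'}=\ip{R(a\odot b)}{a'\odot b'}$. The trilinear form $T(a,b,a')=\ip{a*b}{a'}$ is symmetric, and we put $F(a)=T(a,a,a)$. The map $b\mapsto a*b$ has the symmetric matrix $L_a=\frac1n\Phi^*h_a$, and \eqref{schur} gives $\tr L_a^2=\eta|a|^2$. For a vertex $x$, we abbreviate $L_{u_x}$ to $L_x$.

The following lemma says that the operator $Z=\kappa\Pi-2\nu I$ on $\mathcal S$ controls the failure of associativity.

\begin{lemma}\label{assoc}
The expression $\ip{a*b}{a'*b'}+\ip{Z(a\odot b)}{a'\odot b'}$ is symmetric in $a,b,a',b'$. Consequently, $\|L_aL_b-L_{a*b}\|\leqslant2\|Z\|\,|a|\,|b|$.
\end{lemma}
\begin{proof}
By \eqref{split}, the expression equals
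\[
\frac1n\sum_x(h_ah_bh_{a'}h_{b'})(x)-\nu\bigl(\ip ab\ip{a'}{b'}+\ip a{a'}\ip b{b'}+\ip a{b'}\ip b{a'}\bigr).
\]
For the last claim, note that $\ip{(L_aL_b-L_{a*b})a'}{b'}=\ip{b*a'}{a*b'}-\ip{a*b}{a'*b'}$.
\end{proof}

Next we show that the eigenvalues of $L_x$ avoid an interval once $n$ is larger than about $2m^3$.

\begin{lemma}\label{gap}
Let $x$ be a vertex. Then $L_xu_x=\eta u_x$, and every eigenvalue $\xi$ of $L_x$ on $u_x^\perp$ satisfies
\[
0\leqslant(\xi+\beta)(1-\beta-\xi)\leqslant m\kappa/2 .
\]
\end{lemma}
\begin{proof}
The first claim follows from \eqref{schur}, since $h_{u_x}^2$ is a column of $G\circ G$. Let $a\perp u_x$ be a unit eigenvector for $\xi$, and let $\varphi=h_{u_x}h_a$. As $h_a(x)=0$, \eqref{schur} gives $|\varphi|^2=n\bigl((1-2\beta)\xi+\beta(1-\beta)\bigr)$. Also $E_0\varphi=0$ and $|E_1\varphi|^2=n\xi^2$. Hence $|E_2\varphi|^2=n(\xi+\beta)(1-\beta-\xi)$. Now apply \eqref{bessel}, using $|u_x\odot a|^2\leqslant m/2$.
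\end{proof}

The last lemma of this section is a variant of the lower bound on the number of $4$-cliques due to Bondarenko, Prymak and Radchenko \cite{BPR}.

\begin{lemma}\label{moments}
We have $\sum_x\tr L_x^2=nf\eta$ and $\sum_x\tr L_x^3\geqslant n\left(f\eta^2-\frac32\tr Z^2\right)$.
\end{lemma}
\begin{proof}
The first claim follows from $\sum_x|u_x|^2=nf$. Fix an orthonormal basis $b_1,\dots,b_f$. Identify a self-adjoint operator $M$ on $\mathcal S$ with the array $M_{ijlr}=\ip{M(b_i\odot b_j)}{b_l\odot b_r}$, whose squared norm is $\tr M^2$. Put $M'_{ijlr}=M_{iljr}$ and $M''_{ijlr}=M_{irjl}$. The three arrays have equal norms and equal pairwise inner products. Thus $|M+M'+M''|^2\geqslant0$ gives $|M-M'|^2\leqslant3\tr M^2$. By Lemma~\ref{assoc}, $R-R'=Z'-Z$, so
\[
\ip R{R'}=\tr R^2-\tfrac12|Z-Z'|^2\geqslant f\eta^2-\tfrac32\tr Z^2 .
\]
Finally, with $T_{ijl}=T(b_i,b_j,b_l)$, we have $\sum_x\tr L_x^3=n\sum T_{ijl}T_{ipq}T_{jqr}T_{lrp}=n\ip R{R'}$. Indeed, both sums contract four copies of $T$ so that every two copies share one index.
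\end{proof}

\section{Maximal cliques and partial geometries}\label{sec:cliques}
In this section, we show that a moderately large maximal clique nearly attains the Delsarte bound, and we deduce a condition for $\Gamma$ to come from a partial geometry. We begin with a companion to the maximal-clique polynomial of \cite{GKP}.

\begin{lemma}\label{cliqueineq}
Let $C$ be a clique of order $c$ such that every vertex outside $C$ has at most $\ell\leqslant c$ neighbors in $C$. Then
\[
(\sigma+1)(s+1-c)(c+m-1-\ell)^2\leqslant m(m-1)(\sigma+m)(s+1)c .
\]
\end{lemma}
\begin{proof}
Let $\chi$ be the characteristic function of $C$, let $a=\sum_{x\in C}u_x$, and let $\psi=(A+mI)\chi=h_a+\beta c\mathbf 1$. Then $\psi$ equals $c'=c+m-1$ on $C$ and is at most $\ell$ elsewhere. With $\ell_0=(\beta-\nu)c$, we have
\[
\varphi:=E_2\chi=\chi-(\psi-\ell_0\mathbf 1)/n .
\]
By \eqref{params}, $\beta-\nu=\mu/(k+m)=1-\frac{\sigma+1}{s+1}$. So $\varphi$ takes the value $\varphi_0=\frac{\sigma+1}n\left(1-\frac c{s+1}\right)$ on $C$, and $|\varphi|^2=\ip\varphi\chi=c\varphi_0$. Since $\varphi$ is orthogonal to $\mathbf 1$ and $h_a$,
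\[
\ip\varphi{h_a^2}=\sum_x\varphi(x)(\psi(x)-\ell_0)(\psi(x)-\ell)\geqslant c\varphi_0(c'-\ell_0)(c'-\ell),
\]
because a vertex $x\notin C$ contributes $(\psi(x)-\ell_0)^2(\ell-\psi(x))/n\geqslant0$. On the other hand, \eqref{bessel} gives $\ip\varphi{h_a^2}\leqslant\sqrt{c\varphi_0m(m-1)}\,|a|^2$, and $0<|a|^2=c(c'-\beta c)\leqslant c(c'-\ell_0)$. Hence $\varphi_0(c'-\ell)^2\leqslant m(m-1)c$, as required.
\end{proof}

We apply Lemma~\ref{cliqueineq} to maximal cliques.

\begin{proposition}\label{interval}
If $s+1\geqslant4\mu+4m^2$, then $\Gamma$ has no maximal clique of order $c$ with $2\mu+2m^2\leqslant c\leqslant s+1-2m^2$.
\end{proposition}
\begin{proof}
We have $\sigma=s-\mu/m\geqslant m^2$, so $(m-1)(\sigma+m)\leqslant m(\sigma+1)$. For a maximal clique in the stated range, take $\ell=\mu$ in Lemma~\ref{cliqueineq}. Since $(c+m-1-\mu)^2>c(c-2\mu)$, we obtain $(s+1-c)(c-2\mu)<m^2(s+1)$. But the left side is concave in $c$, and at both ends of the range it equals $2m^2(s+1-2\mu-2m^2)\geqslant m^2(s+1)$.
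\end{proof}

The next lemma supplies cliques that are large enough for Proposition~\ref{interval}. Related counts appear in \cite{Metsch,BW}.

\begin{lemma}\label{edge}
Put $\omega=\lambda-(m+\sqrt{2m}+2)\mu$. If $\omega\geqslant\mu+m^2$, then every edge lies in a clique of order greater than $\omega$.
\end{lemma}
\begin{proof}
Let $xy$ be an edge, and let $\Lambda$ be the graph induced on $\Gamma(x)\cap\Gamma(y)$. There are $k-\lambda-1=(m-1)(\sigma+1)$ vertices in $\Gamma(x)$ at distance $2$ from $y$, and each has at most $\mu-1$ neighbors in $\Lambda$. Also $(\sigma+1)(\mu-1)=\lambda(\mu-1)+(m+1-\mu)(\mu-1)\leqslant\lambda\mu$. So the average valency of $\Lambda$ is at least $\lambda-1-(m-1)\mu\geqslant D$, where $D=\lambda-m\mu$.

Suppose that $\Lambda$ has no clique of order greater than $\omega$. Let $z$ have valency $d>\omega$ in $\Lambda$, and consider the graph induced on its $d$ neighbors in $\Lambda$. In this graph, the vertices with at most $(d-\mu)/2$ non-neighbors form a clique, since two non-adjacent ones would have $\mu$ common neighbors besides $z$. Hence this graph contains at least $(d-\omega)(d-\mu)/2$ ordered pairs of distinct non-adjacent vertices. Summed over all $z$, there are at most $\mu\lambda^2$ such pairs. The function $d\mapsto\max\{d-\omega,0\}(d-\mu)$ is convex and non-decreasing, so
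\[
(D-\omega)(D-\mu)\leqslant2\mu\lambda=2\mu(D+m\mu).
\]
As $D-\omega=(\sqrt{2m}+2)\mu$, this says that $\sqrt{2m}\,(D-\mu)\leqslant(2m+2)\mu$. This contradicts $D-\mu\geqslant(\sqrt{2m}+2)\mu$.
\end{proof}

We combine Proposition~\ref{interval} and Lemma~\ref{edge} in the following theorem. The rank argument in its proof is taken from \cite{KLMP}.

\begin{theorem}\label{geometric}
If $\lambda\geqslant(m+\sqrt{2m}+4)\mu+5m^2$, then $\Gamma$ is the point graph of a partial geometry $pg(s,m-1,\mu/m)$. In particular, $\mu\leqslant m^2$.
\end{theorem}
\begin{proof}
Note that $s\geqslant\lambda-\mu\geqslant7\mu+5m^2$. Call a maximal clique a {\em line} if its order exceeds $s+1-2m^2$. By Lemma~\ref{edge} and Proposition~\ref{interval}, every edge lies in a line. If two distinct lines $C,C'$ shared an edge, then $|C\cap C'|\leqslant\mu$ and $|C\cup C'|\leqslant\lambda+2\leqslant s+\mu$. This would give $s<2\mu+4m^2$. So every edge lies in exactly one line.

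Let $\tau(x)$ be the number of lines on $x$. Every line $C$ satisfies $3s/5<|C|-1\leqslant s$, and $k=ms$. Hence $m\leqslant\tau(x)<5m/3$, and $\tau(x)=m$ if and only if all lines on $x$ have order $s+1$. It also follows that there are fewer than $25mv/(9s)\leqslant5v/(9m)$ lines.

Let $X=\{x\mid\tau(x)>m\}$, and let $N$ be the vertex-line incidence matrix. Then $NN^\top=(A+mI)+\operatorname{diag}(\tau(x)-m)$ is a sum of two positive semidefinite matrices. Therefore $|X|\leqslant\operatorname{rank}N<5v/(9m)$.

Suppose that $X\neq\emptyset$. For $x\in X$, we have $\sum_{C\ni x}(s+1-|C|)\geqslant s\geqslant5m^2$, and each term is less than $2m^2$. So at least three lines on $x$ have order less than $s+1$, and such lines lie inside $X$. Thus $X$ induces a graph with minimum valency greater than $9s/5$. But $\sigma I+\frac{k-\sigma}vJ-A$ is positive semidefinite, so the average valency of this graph is at most $\sigma+(k-\sigma)|X|/v<14s/9$, a contradiction.

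Hence every vertex lies on $m$ lines, and all lines attain the Delsarte bound. Each vertex off a line therefore has $\mu/m$ neighbors on it.
\end{proof}

A net of order $n$ with $n+1-d$ parallel classes has {\em deficiency} $d$. Metsch \cite{Metsch}, improving on Bruck \cite{Bruck}, showed that it extends to an affine plane if $3n>8d^3-18d^2+8d+4$. Theorem~\ref{geometric} lowers the leading term.

\begin{corollary}\label{nets}
A net of order $n$ and deficiency $d\geqslant2$ extends to an affine plane if $n\geqslant d^3+\sqrt2\,d^{5/2}+7d^2$.
\end{corollary}
\begin{proof}
We may assume that the net has at least two parallel classes. The complement of its point graph is then a primitive strongly regular graph with $m=d$, $\mu=d(d-1)$ and $\lambda=n+d^2-3d$. By Theorem~\ref{geometric}, it is the point graph of a net with $d$ parallel classes. The two nets together form an affine plane.
\end{proof}

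\section{The cubic bound}\label{sec:cubic}
In this section, we show that $\mu\leqslant(1+o(1))m^2$ when $\sigma$ is large, so that Theorem~\ref{geometric} applies. Until the end of Lemma~\ref{musmall}, we fix $\varepsilon>0$ and assume that
\[
\sigma\geqslant\left(\tfrac94+\varepsilon\right)m^3
\]
and that $m$ is sufficiently large in terms of $\varepsilon$. Asymptotic notation refers to $m\to\infty$. All constants and rates of convergence depend on $\varepsilon$ only, and error terms for matrices are in the operator norm.

We have $m\kappa/2<2/(9+4\varepsilon)<2/9$. Fix a constant $p\in(0,\frac13)$ with $p(1-p)>2/(9+4\varepsilon)$, and put
\[
\gamma=1-2p>\tfrac13,\qquad\zeta=p-\beta,\qquad\text{so that}\quad\eta=\gamma+2\zeta+\kappa .
\]
By \eqref{nu}, $\kappa$, $\nu$ and $\|Z\|$ are all $O(1/m)$, and $\eta\leqslant1+o(1)$.

\begin{lemma}\label{setup}
We have $0<\zeta<p$ and
\begin{equation}\label{trZ}
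\tfrac1f\tr Z^2+o(1)=m\kappa-2m\nu\leqslant2\zeta(\zeta+\gamma)+o(1).
\end{equation}
For each vertex $x$, all eigenvalues of $L_x$ lie in $[-1,\zeta]\cup[\zeta+\gamma,2]$.
\end{lemma}
\begin{proof}
We have $\tr Z^2=(\kappa-4\nu)\kappa g+2\nu^2f(f+1)$. By \eqref{nu} and $g=v-f-1$, both $\kappa g/f$ and $\nu(f+1)$ equal $m+O(1)$. This gives the equality in \eqref{trZ}. Also $m\nu=\beta(1-\beta)+o(1)$, so $\tr Z^2\geqslant0$ yields $\beta(1-\beta)\leqslant m\kappa/2+o(1)<p(1-p)$. Since $\eta\geqslant0$ gives $\beta\leqslant\frac12+o(1)$, we conclude that $\beta<p$. The inequality in \eqref{trZ} follows from $p(1-p)-\beta(1-\beta)=\zeta(\zeta+\gamma)$. The last claim follows from Lemma~\ref{gap}, as $1-p-\beta=\zeta+\gamma\leqslant\eta$.
\end{proof}

Let $U_x$ be the sum of the eigenspaces of $L_x$ for the eigenvalues that are at least $\zeta+\gamma$. Note that $u_x\in U_x$, and that $\dim U_x\leqslant\gamma^{-2}\tr L_x^2=O(m)$. We show that $U_x$ is often this large.

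\begin{lemma}\label{rich}
There is a constant $\delta>0$ such that at least $\delta v$ vertices $x$ satisfy $\dim U_x\geqslant\delta m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{moments} and \eqref{trZ},
\[
\sum_x\tr(L_x^3-\zeta L_x^2)\geqslant nf\bigl(\eta^2-3\zeta(\zeta+\gamma)-\zeta\eta-o(1)\bigr)=nf\bigl(\gamma^2-\zeta^2-o(1)\bigr).
\]
This is $\Omega(vm)$, because $\zeta<p<\gamma$ and $nf=v(m-\beta)$. By Lemma~\ref{setup}, $\tr(L_x^3-\zeta L_x^2)\leqslant8\dim U_x$. The claim follows, since $\dim U_x=O(m)$ for all $x$.
\end{proof}

We call $x$ {\em rich} if $\dim U_x\geqslant\delta m$. The next lemma shows that the cubic form $F$ takes large values on $U_x$ when $x$ is rich.

\begin{lemma}\label{largeF}
There is a constant $t_0>0$ with the following property. If $x$ is rich, then every subspace $W$ of $U_x$ of codimension at most $m^{3/4}$ contains a unit vector $a$ with $F(a)\geqslant t_0$.
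\end{lemma}
\begin{proof}
Let $a_1,\dots,a_d$ be an orthonormal basis of $U=U_x$ consisting of eigenvectors of $L_x$. Note that $d=\Theta(m)$ and $\sum_{i,j}|a_i\odot a_j|^2=(d^2+d)/2$. Let $Q=\sum_ia_i\odot a_i$ and $b=\sum_ia_i*a_i$. By Lemma~\ref{assoc},
\[
\sum_{i,j}|a_i*a_j|^2=|b|^2+\ip{ZQ}Q-\sum_{i,j}\ip{Z(a_i\odot a_j)}{a_i\odot a_j}\geqslant|b|^2-(\kappa-2\nu)\frac{d^2}2-O(1).
\]
Since $\ip b{u_x}\geqslant d(\zeta+\gamma)$, we have $|b|^2\geqslant d^2(\zeta+\gamma)^2/m$. So \eqref{trZ} gives
\begin{equation}\label{lower}
\sum_{i,j}|a_i*a_j|^2\geqslant\bigl(\gamma(\zeta+\gamma)-o(1)\bigr)\frac{d^2}m\geqslant\bigl(\gamma^2-o(1)\bigr)\frac{d^2}m .
\end{equation}

Let $b_{ij}$ be the component of $a_i*a_j$ in $U^\perp$, and put $Y^2=\sum_{i,j}|b_{ij}|^2$. We have $\ip{u_x*a_i}{a_j*b_{ij}}\geqslant(\zeta+\gamma)|b_{ij}|^2$ and $\ip{u_x*b_{ij}}{a_i*a_j}\leqslant\zeta|b_{ij}|^2$. Hence Lemma~\ref{assoc} yields
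\[
\gamma Y^2\leqslant\sum_{i,j}\ip{Z(u_x\odot b_{ij})}{a_i\odot a_j}-\sum_i\Bigl\langle Z(u_x\odot a_i),\sum_ja_j\odot b_{ij}\Bigr\rangle .
\]
In each inner product, the matrix to which $Z$ is applied is orthogonal to the second argument, because $b_{ij}\perp U$ and $u_x\in U$. So we may replace $Z$ by $\kappa(\Pi-\frac12I)$, which has norm $\kappa/2$. Now $|u_x\odot b_{ij}|^2\leqslant\frac m2|b_{ij}|^2$, $|u_x\odot a_i|^2\leqslant m$ and $|\sum_ja_j\odot b_{ij}|^2=\frac12\sum_j|b_{ij}|^2$. By the Cauchy--Schwarz inequality,
\[
\gamma Y^2\leqslant\frac\kappa2\left(\frac{\sqrt{m(d^2+d)}}2+\sqrt{\frac{md}2}\right)Y=(1+o(1))\frac{\kappa d\sqrt m}4\,Y .
\]
As $m\kappa<\frac49$ and $\gamma>\frac13$, we obtain $Y^2\leqslant(\frac19+o(1))d^2/m$. Subtracting this from \eqref{lower} shows that the restriction $T_U$ of $T$ to $U$ satisfies $|T_U|^2=\sum_{i,j,l}T(a_i,a_j,a_l)^2=\Omega(m)$.

Passing to a subspace of codimension one lowers this sum by at most $3\eta$, since $\tr L_a^2=\eta$ for a unit vector $a$. So $|T_W|^2=\Omega(m)$ as well. Let $P$ be the orthogonal projection onto $W$. From $T=\frac1n\sum_yu_y^{\otimes3}$, we get
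\[
|T_W|^2=\frac1n\sum_yF(Pu_y)\leqslant\Bigl(\max_{a\in W,\,|a|=1}F(a)\Bigr)\cdot\frac1n\sum_y|Pu_y|^3 .
\]
Here $\sum_y|Pu_y|^2\leqslant nd$, and $\sum_y|Pu_y|^4=|\Phi P|^2\leqslant n(\nu d^2+\eta d+\kappa d)$ by \eqref{split}. Hence $\sum_y|Pu_y|^3=O(nm)$, and the maximum is $\Omega(1)$.
\end{proof}

A {\em peak} is a local maximum $e$ of $F$ on the unit sphere with $t_e:=F(e)\geqslant t_0$. The use of such maxima to recover the components of a nearly orthogonal tensor is familiar from \cite{AGHKT}. The first and second derivatives of $F$ show that $e*e=t_ee$, and that the eigenvalues of $L_e$ on $e^\perp$ are at most $t_e/2$. Also $t_e^2\leqslant\eta$. We put
\[
S_e=\{x\in V(\Gamma)\mid|h_e(x)-t_e|\leqslant m^{-1/4}\}.
\]

\begin{lemma}\label{peaks}
Let $e$ and $e'$ be distinct peaks. Then
\begin{itemize}
\item[$(i)$] $L_e=t_eee^\top+O(1/m)$;
\item[$(ii)$] $\ip e{e'}=O(1/m)$;
\item[$(iii)$] $\sum_{x\notin S_e}h_e(x)^2=O(m^{5/2})$ and $|S_e|=(1+o(1))n/t_e^2$.
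\end{itemize}
Statements $(i)$ and $(iii)$ hold for every peak, and the number of peaks is $O(vm/n)$.
\end{lemma}
\begin{proof}
$(i)$ By Lemma~\ref{assoc}, $L_e^2=t_eL_e+O(1/m)$. An eigenvalue $\theta$ of $L_e$ on $e^\perp$ therefore satisfies $|\theta|t_e/2\leqslant|\theta|(t_e-\theta)=O(1/m)$.

$(ii)$ The vectors $b=e/t_e$ and $b'=e'/t_{e'}$ are distinct idempotents, so $(b+b')*(b-b')=b-b'$. By $(i)$, the matrix $ee^\top+e'e'^\top$ has an eigenvalue $1+O(1/m)$. Its eigenvalues are $0$ and $1\pm\ip e{e'}$.

$(iii)$ Since $g\leqslant\dim\mathcal S$, we have $v\leqslant3f^2$, and so $v\nu^2\leqslant3m^2$ by \eqref{nu}. Now $h_e^2-t_eh_e=\nu\mathbf 1+E_2(h_e^2)$, so \eqref{bessel} gives $\sum_xh_e(x)^2(h_e(x)-t_e)^2\leqslant4m^2$. This proves the first estimate. The second follows from $|h_e|^2=n>m^3$.

Finally, suppose that a vertex $x$ lies in $S_e$ for $j$ peaks $e$, and let $X$ be the sum of the corresponding matrices $ee^\top$. Then $\ip{L_x}X=\sum t_eh_e(x)\geqslant jt_0^2/2$. Also $|L_x|^2\leqslant2m$, and $|X|^2\leqslant j+O(j^2/m^2)$ by $(ii)$. Hence $j=O(m)$. As each $S_e$ has $\Omega(n)$ elements, there are $O(vm/n)$ peaks.
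\end{proof}

We say that a peak $e$ is {\em attached} to a vertex $x$ if $\ip{L_xe}e=t_eh_e(x)>\zeta+\gamma/2$. By Lemma~\ref{peaks}$(i)$, we have $L_xe=L_eu_x=t_eh_e(x)e+O(m^{-1/2})$. Since the eigenvalues of $L_x$ on $U_x^\perp$ are at most $\zeta$, a peak attached to $x$ satisfies
\begin{equation}\label{attached}
\operatorname{dist}(e,U_x)=O(m^{-1/2})\qquad\text{and}\qquad t_eh_e(x)\geqslant\zeta+\gamma-o(1).
\end{equation}

\begin{lemma}\label{many}
More than $m^{3/4}$ peaks are attached to each rich vertex.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_j$ be all the peaks attached to a rich vertex $x$, and suppose that $j\leqslant m^{3/4}$. Let $W=U_x\cap\{e_1,\dots,e_j\}^\perp$, and let $Q$ and $P$ be the orthogonal projections onto $U_x$ and $W$. Choose a unit vector $a\in W$ with $t=F(a)$ as large as possible. Then $t\geqslant t_0$ by Lemma~\ref{largeF}. We will find another attached peak near $a$.

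Let $b$ be any unit vector, and put $M=(I-Q)L_bQ$. By Lemma~\ref{assoc}, $L_bL_x-L_xL_b=O(m^{-1/2})$, and hence $ML_x-L_xM=O(m^{-1/2})$. If $M\neq0$, take unit vectors $a'\in U_x$ and $b'\in U_x^\perp$ with $Ma'=\|M\|b'$ and $M^\top b'=\|M\|a'$. Then
\[
\ip{b'}{(ML_x-L_xM)a'}=\|M\|\bigl(\ip{a'}{L_xa'}-\ip{b'}{L_xb'}\bigr)\geqslant\gamma\|M\| .
\]
So $M=O(m^{-1/2})$, and $a*b$ is within $O(m^{-1/2})$ of $Q(a*b)$. By Lemma~\ref{peaks}$(i)$, it follows that
\[
\ip{Q(a*b)}{Qe_i}=\ip{L_{e_i}a}b+O(m^{-1/2})=O(m^{-1/2}).
\]
By \eqref{attached} and Lemma~\ref{peaks}$(ii)$, the Gram matrix of $Qe_1,\dots,Qe_j$ is $I+O(j/m)$. These vectors span the orthogonal complement of $W$ in $U_x$, so $\operatorname{dist}(Q(a*b),W)^2=O(j/m)=o(1)$. Thus $(I-P)L_a=o(1)$, and by symmetry $L_a=PL_aP+o(1)$.

By the choice of $a$, we have $PL_aPa=ta$, and the eigenvalues of $PL_aP$ on $a^\perp$ are at most $t/2$. In particular $a*a=ta+o(1)$, so Lemma~\ref{assoc} gives $L_a^2=tL_a+o(1)$. As in Lemma~\ref{peaks}$(i)$, we deduce that $L_a=taa^\top+o(1)$. Hence, for all unit vectors $b\perp a$ and all $\phi\in[0,\pi]$,
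\[
F(a\cos\phi+b\sin\phi)\leqslant t\cos^3\phi+2\sin^3\phi+o(1).
\]
Fix a constant $\phi_0\in(0,\gamma/8)$ with $t_0(1-\cos^3\phi_0)>2\sin^3\phi_0$. Then $F<t$ on the boundary of the spherical cap with center $a$ and angular radius $\phi_0$. So the maximum of $F$ on this cap is attained at a peak $e$. Since $\|L_x\|\leqslant2$, we have $\ip{L_xe}e\geqslant\ip{L_xa}a-4\phi_0>\zeta+\gamma/2$, and so $e$ is attached to $x$. But $\ip ea>0$, so $e$ is none of $e_1,\dots,e_j$, a contradiction.
\end{proof}

We deduce that the sets $S_e$ with $t_e$ large cover $V(\Gamma)$ many times over.

\begin{lemma}\label{cover}
There is a set $\mathcal P$ of peaks with $\sum_{e\in\mathcal P}|S_e|=\Omega(vm^{3/4})$ such that $t_e^2\geqslant1-p-\beta-o(1)$ for all $e\in\mathcal P$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{rich} and~\ref{many}, there are $\Omega(vm^{3/4})$ pairs $(x,e)$ with $e$ attached to $x$. Each such pair has $h_e(x)\geqslant\gamma/4$. So, by Lemma~\ref{peaks}, only $O(m^{5/2}\cdot vm/n)=O(vm^{1/2})$ of them have $x\notin S_e$. Let $\mathcal P$ consist of the peaks in the remaining pairs. For such a pair, \eqref{attached} gives $t_e^2=t_eh_e(x)+o(1)\geqslant\zeta+\gamma-o(1)$.
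\end{proof}

\begin{remark}\label{average}
Let $(S_i)$ be a family of subsets of $V(\Gamma)$ with $K=\sum_i|S_i|>v$. By the Cauchy--Schwarz inequality, $\sum_{i\neq j}|S_i\cap S_j|\geqslant K^2/v-K$. Hence $|S_i\cap S_j|\geqslant(1-v/K)|S_i||S_j|/v$ for some $i\neq j$.
\end{remark}

We now apply Remark~\ref{average} twice, first to the sets $S_e$ and then to cliques inside them.

\begin{lemma}\label{musmall}
We have $\mu\leqslant(1+o(1))m^2$.
\end{lemma}
\begin{proof}
{\em Step 1: $\mu<0.6n$.} Let $e,e'\in\mathcal P$ be distinct, write $t=t_e$ and $t'=t_{e'}$, and let $a$ be the sum of the vectors $u_x$ over the $r$ vertices of $S_e\cap S_{e'}$. The entries of $G$ give $|a|^2\leqslant r^2(1-\beta)+rm$. On the other hand, by Lemma~\ref{peaks}$(ii)$,
\[
|a|^2\geqslant(1-o(1))\bigl(\ip ae^2+\ip a{e'}^2\bigr)\geqslant r^2\bigl(t^2+t'^2-o(1)\bigr).
\]
By Lemma~\ref{cover} and $\beta<p$, we have $t^2+t'^2-1+\beta\geqslant1-3p-o(1)$, and $1-3p>0$. Therefore
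\begin{equation}\label{meet}
|S_e\cap S_{e'}|\leqslant\frac{(1+o(1))m}{t^2+t'^2-1+\beta}=O(m).
\end{equation}
By Remark~\ref{average}, we can choose $e,e'$ with $|S_e\cap S_{e'}|\geqslant(1-o(1))n\nu/(tt')^2$. So $n\nu=O(m)$. Now \eqref{nu} gives $\beta=(1+o(1))m\nu=o(1)$, and hence
\begin{equation}\label{munu}
\mu=\frac{\beta\sigma(m-1)}{1-\beta}=(1+o(1))m^2n\nu .
\end{equation}
It also follows that $\frac23\leqslant t_e^2\leqslant1+o(1)$ for every $e\in\mathcal P$. For the chosen pair, \eqref{meet} then gives
\[
n\nu\leqslant(1+o(1))m\left(1+\frac{(1-t^2)(1-t'^2)}{t^2+t'^2-1}\right)\leqslant\left(\tfrac43+o(1)\right)m .
\]
Thus $\mu\leqslant(\frac43+o(1))m^3\leqslant(\frac{16}{27}+o(1))n<0.6n$.

{\em Step 2: for each $e\in\mathcal P$, the set $S_e$ contains a clique $C_e$ of order $(1+o(1))|S_e|=(1+o(1))n$.} Write $t=t_e$ and $N=|S_e|$. For a unit vector $a\perp e$, \eqref{split} and Lemma~\ref{peaks}$(i)$ give
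\[
\sum_xh_e(x)^2h_a(x)^2\leqslant n|e*a|^2+m^2=o(n),
\]
and so $\sum_{x\in S_e}h_a(x)^2=o(N)$. In other words, the projections of the vectors $u_x$, $x\in S_e$, onto $e^\perp$ have a Gram matrix of norm $o(N)$. Moreover, $h_e=t+o(1)$ on $S_e$, $\beta=o(1)$ and $m=o(N)$. Hence the graph induced on $S_e$ has adjacency matrix $B=t^2J+D$, where $\|D\|=o(N)$. The entries of $D$ are bounded, so $\tr D^2=O(N^2)$.

The complementary graph has adjacency matrix $\bar B=(1-t^2)J-I-D$. Expanding, we obtain
\[
\tr(B^2\bar B)=t^4(1-t^2)N^3+o(N^3),\qquad\mathbf 1^\top\bar B\mathbf 1=(1-t^2)N^2+o(N^2).
\]
Two distinct non-adjacent vertices have at most $\mu$ common neighbors in $S_e$, so $\tr(B^2\bar B)\leqslant\mu\mathbf 1^\top\bar B\mathbf 1$. That is, $(1-t^2)(t^4N-\mu)\leqslant o(N)$. But $t^4N\geqslant(\frac23-o(1))n$ and $\mu<0.6n$, so $t^2=1+o(1)$. Therefore $N=(1+o(1))n$, and all but $o(N)$ vertices of $S_e$ have at least $0.9N$ neighbors in $S_e$. Any two of these have at least $0.8N>\mu$ common neighbors, so they form the required clique.

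{\em Step 3.} For distinct $e,e'\in\mathcal P$, \eqref{meet} gives $|C_e\cup C_{e'}|=(2+o(1))n$. Since $\lambda<\mu+n<1.6n$, the two cliques cannot share two vertices. Remark~\ref{average}, applied to the cliques $C_e$, now gives $1\geqslant(1-o(1))n^2/v=(1-o(1))n\nu$. The lemma follows from \eqref{munu}.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{main}
For every $\varepsilon>0$, there is an integer $m_0$ with the following property. Let $\Gamma$ be a primitive strongly regular graph with eigenvalues $k>\sigma>-m$, where $m\geqslant m_0$ is an integer. If $\sigma\geqslant(\frac94+\varepsilon)m^3$, then $\Gamma$ is a Latin square graph or a Steiner graph.
\end{theorem}
\begin{proof}
By Lemma~\ref{musmall}, $(m+\sqrt{2m}+4)\mu+5m^2\leqslant(1+o(1))m^3$, while $\lambda>\sigma-m$. So, for large $m$, Theorem~\ref{geometric} shows that $\Gamma$ is the point graph of a $pg(s,m-1,\alpha)$. Since $s>m^3>(m-\alpha)^2(2\alpha-1)$, Theorem~\ref{neumaier} gives $\alpha\in\{m-1,m\}$.
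\end{proof}

As a consequence, we obtain bounds that hold for every $m$.

\begin{corollary}
There is an absolute constant $K$ such that, if $\Gamma$ is neither a Latin square graph nor a Steiner graph, then $\sigma\leqslant Km^3$, $k\leqslant Km^4$ and $v\leqslant Km^6$.
\end{corollary}
\begin{proof}
For bounded $m$, Theorems~\ref{neumaier} and~\ref{klmp} bound $\sigma$. So Theorem~\ref{main} gives $\sigma=O(m^3)$, and then $k=\mu+\sigma m=O(m^4)$. Theorem~\ref{klmp} also gives $\sigma/\mu=O(m)$. Hence $v\leqslant2k^2/\mu\leqslant4\mu+4m^2\sigma^2/\mu=O(m^6)$.
\end{proof}

Theorem~\ref{main} also excludes feasible parameters with $\lambda<m\mu$, where Theorems~\ref{klmp} and~\ref{geometric} give no information. Here is one such family.

\begin{corollary}
For all sufficiently large integers $q$, there is no strongly regular graph with the feasible parameters
\[
v=q^5(q^2-q+1),\qquad k=(q+1)(q^4-1),\qquad\lambda=q^4+q^3+q^2-q-2,\qquad\mu=q(q+1)^2 .
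\]
\end{corollary}
\begin{proof}
Here $m=q+1$, $\sigma=q^4-q^2-q-1$ and $f=q^2(q^2+1)$, from which feasibility is readily checked. Since $\mu>m^2$, such a graph is neither a Latin square graph nor a Steiner graph. But $\sigma>3m^3$ for large $q$.
\end{proof}

\begin{remark}\label{sharp}
The parameters with $\sigma=m^2(2m-3)$ and $\mu=m^3(2m-3)$ are feasible for all $m\geqslant2$. They are realized for $m=2$ and $m=3$ by the Schl\"afli graph and the complement of the McLaughlin graph. They correspond to tight spherical $4$-designs in dimension $(2m-1)^2-3$, and hence to tight $5$-designs in one dimension more. As far as we know, these have not been excluded for all large $m$; see \cite{Xu} for recent progress. Replacing $\frac94$ by a constant less than $2$ in Theorem~\ref{main} would exclude them. Unconditionally, the exponent $3$ cannot be replaced by one less than $\frac83$, since the collinearity graphs of type $E_{6,1}(q)$ have $m=q^3+1$, $\sigma>q^8$ and $\mu>m^2$ \cite{BVM}.
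\end{remark}

\end{document}
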